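\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bd}{\boldsymbol{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\begin{document}

\title[Averages over simplices]
{Sharp $L^p$-improving estimates for averages over simplices in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Simplex averaging operators, $L^p$-improving estimates,
multilinear maximal operators, entropy}

\subjclass[2020]{42B20, 42B25, 44A12}

\begin{abstract}
We determine all exponents in $[1,\infty]$, endpoints included, for which the
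multilinear average over the rotations of a nondegenerate $k$-simplex in $\R^n$
is bounded on Lebesgue spaces. For a regular simplex with $k\ge3$, we also show
that the critical exponent of the associated maximal operator is
$1+(k-1)/n+O_k(n^{-2})$, so that it differs from that of the spherical maximal
operator.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with two operators attached to a simplex.
Let $n\ge2$ and $1\le k\le n$, let $v_1,\dots,v_k\in\R^n$ be linearly
independent, and set $v_0=0$. For $f_1,\dots,f_k\in\Sh(\R^n)$, the simplex
average and the simplex maximal function are
\begin{align*}
A_t(f_1,\dots,f_k)(x)&=\int_{O(n)}\prod_{j=1}^k f_j(x+t\rho v_j)\,d\rho,\\
A_*(f_1,\dots,f_k)(x)&=\sup_{t>0}|A_t(f_1,\dots,f_k)(x)|,
\end{align*}
where $d\rho$ is the normalized Haar measure. The $L^p$-improving problem asks
for which $1\le p,p_1,\dots,p_k\le\infty$ we have
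\begin{equation}\label{improving}
\|A_1(f_1,\dots,f_k)\|_{L^p}\lesssim\prod_{j=1}^k\|f_j\|_{L^{p_j}}.
\end{equation}

For $k=1$, the operator is the spherical mean, and the answer is the classical
theorem of Strichartz \cite{Strichartz} and Littman \cite{Littman}.
For triangles in the plane, Greenleaf-Iosevich-Krause-Liu \cite{GIKL} found the
sharp range, with a restricted estimate at $p=p_1=p_2=2$.
The triangle in higher dimensions was taken up by Palsson-Sovine \cite{PS}.
Iosevich-Palsson-Sovine \cite{IPS} settled the case $k=2$, $p=1$, and proved
restricted estimates for every $k\le n$. Recently, Iosevich-Palsson-Pham
\cite{IPP} obtained further $L^p$-improving, maximal and $L^2$-Sobolev estimates
for the triangle. The question of the sharp range for the triangle is raised in
Borges-Foster \cite[Section 2]{BF}. For a finite field model, see
Bhowmik-Iosevich-Koh-Pham \cite{BIKP}.

For general $k$, Cook-Lyall-Magyar \cite{CLM} studied the maximal estimate
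\begin{equation}\label{maximal}
\|A_*(f_1,\dots,f_k)\|_{L^p}\lesssim\prod_{j=1}^k\|f_j\|_{L^{p_j}},
\qquad \frac1p=\sum_{j=1}^k\frac1{p_j}.
\end{equation}
They noted that it requires $p_j>n/(n-1)$ for all $j$, and they derived
sufficient conditions from pointwise estimates of the form
\begin{equation}\label{pointwise}
|A_t(f_1,\dots,f_k)(x)|\lesssim
\prod_{j=1}^k\big\|f_j(x+t|v_j|\,\cdot)\big\|_{L^{q_j}(S^{n-1})}.
\end{equation}
For regular simplices, their pointwise result takes the following form (see also
\cite[Theorem 2.1]{IPS}).

\begin{thmA}[{\cite[Proposition 3]{CLM}}]
Let $k,\mu\ge2$ be integers with $n\ge k\mu$, and set $q=\mu/(\mu-1)$. Then
\eqref{pointwise} holds with
$(q_1,\dots,q_k)=(q^{k-1},q^{k-1},q^{k-2},\dots,q)$.
\end{thmA}

Our aim is to find the exact ranges of \eqref{improving} and \eqref{pointwise}
for every simplex in every dimension. We first state the sufficient conditions.

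\begin{thm}\label{main1}
Let $n\ge2$ and $1\le k\le n$.
\begin{enumerate}
\item
Let $1\le p,p_1,\dots,p_k\le\infty$ and $p_0=p'$. Then \eqref{improving} holds if
\begin{equation}\label{cond1}
1\le\sum_{j=0}^k\frac1{p_j}\le n-(n-1)\max_{0\le i\le k}\frac1{p_i}.
\end{equation}
\item
Let $1\le q_1,\dots,q_k\le\infty$. Then \eqref{pointwise} holds if
\begin{equation}\label{cond2}
\sum_{j=1}^k\frac1{q_j}\le n-1-(n-2)\max_{1\le i\le k}\frac1{q_i}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
Let $3\le k\le n$, $1<p_1,\dots,p_k\le\infty$ and $1/p=\sum_{j=1}^k1/p_j$.
Then \eqref{maximal} holds under either of the following assumptions.
\begin{enumerate}
\item $1/p+(n-2)/p_j<(n-1)^2/n$ for all $j$.
\item $n\ge k^3+k^2$ and $1/p_j'>(k-1)/(n-k^3)$ for all $j$.
\end{enumerate}
\end{thm}

In the opposite direction, we have the next theorem.

\begin{thm}\label{main3}
Let all exponents lie in $[1,\infty]$, except for $p$ in the assertion (3).
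\begin{enumerate}
\item If \eqref{improving} holds, then \eqref{cond1} holds.
\item If \eqref{pointwise} holds, then \eqref{cond2} holds.
\item Let the simplex be regular, $k\ge3$ and $n\ge2k$. If \eqref{maximal}
holds, then $\sum_{j=1}^k1/p_j'\ge k(k-1)/(n+2k-2)$.
\end{enumerate}
\end{thm}

Let us compare these theorems with the earlier results.
First, the main endpoint of \eqref{cond1} is
\begin{equation}\label{vertex}
A_1:L^{(n+k)/n}\times\dots\times L^{(n+k)/n}\to L^{(n+k)/k}.
\end{equation}
The restricted estimates of \cite{GIKL,IPS} lie in the range \eqref{cond1}, and
hence they are of strong type. In the extreme case $k=n$, the estimate
\eqref{vertex} involves no curvature and is of nonlinear Brascamp-Lieb type
(cf.\ \cite{BBBCF}).
Secondly, \eqref{pointwise} holds with all $q_j$ equal to $(n+k-2)/(n-1)$.
For $n=2k$, this is less than $3/2$, whereas the exponents in Theorem A go up to
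$2^{k-1}$. For orthonormal $v_j$, the estimate with $q_j=2$ is due to
Barthe-Cordero-Erausquin-Ledoux-Maurey \cite{BCLM}.
Finally, Theorem \ref{main3} (3) shows that the necessary condition
$p_j>n/(n-1)$ of \cite{CLM} is not sufficient when $k\ge3$ and $n\ge2k$.
If $r_*$ is the infimum of those $r$ for which \eqref{maximal} holds for the
regular simplex with $p_1=\dots=p_k=r$, then
\[
\frac{k-1}{n+2k-2}\le1-\frac1{r_*}\le\frac{k-1}{n-k^3},
\qquad k\ge3,\quad n\ge k^3+k^2.
\]
Thus $r_*=1+(k-1)/n+O_k(n^{-2})$. We do not obtain the exact value of $r_*$,
and we do not characterize \eqref{improving} for $p<1$.

Our method has a parallel in the treatment of bilinear pseudo-differential operators in
Shida \cite[Lemma 3.4]{Shida}, which is traced there to Hamada-Shida-Tomita
\cite{HST} and to Miyachi-Tomita. In that argument, duality puts the output on
the same footing as the inputs. One of the three frequency indices is frozen, the
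other two are separated by the Cauchy-Schwarz inequality, and the index to be
frozen is chosen according to the dyadic scales. We freeze vertices of the simplex
instead. The proof of Theorem \ref{main2} (2) loosely follows this scheme. For
Theorem \ref{main1}, we average over all choices of the frozen vertices, and we
use entropy in order to do so without loss. The new ingredient is
Lemma \ref{lem-pair}, which estimates all remaining pairs of vertices together.

The passage between integral inequalities and entropy is that of
Carlen-Cordero-Erausquin \cite{CC}. Conditionally independent copies are the usual
substitute for the Cauchy-Schwarz inequality in this setting (see, e.g.,
\cite{Szegedy}). The idea of recovering a point from several of its neighbors,
with a determinant as the Jacobian, appears in Oberlin \cite{Oberlin}, Schlag
\cite{Schlag} and Christ \cite{Christ}. The example for Theorem \ref{main3} (3)
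combines Knapp's example with Lenz's orthogonal circles (see \cite{Erdos}).

Section \ref{section2} collects notation and known facts, and
Section \ref{section3} contains the entropy inequalities.
Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in
Sections \ref{section4}, \ref{section5} and \ref{section6}.

\section{Preliminaries}\label{section2}

The letter $C$ and the constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$
may depend on $n$, the simplex and the exponents, but never on functions or random
variables. We write $p'$ for the conjugate exponent, $|S|$ for the cardinality or
the Lebesgue measure of $S$, and $S+j$ for $S\cup\{j\}$. The side lengths of the
simplex are $d_{ij}=|v_i-v_j|$, and $\bd=(d_{ij})_{0\le i<j\le k}$.

If $\Phi=(\Phi_1,\dots,\Phi_b)$ is a smooth submersion on an open subset of a
Euclidean space, then $\delta(\Phi)\,dy=\prod_s\delta(\Phi_s)\,dy$ denotes the
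surface measure on $\{\Phi=0\}$ divided by
$|\nabla\Phi_1\wedge\dots\wedge\nabla\Phi_b|$. On an open set where $\Phi(y)$ is
a submersion in $y$ and $\Psi(y,z)$ is a submersion in $z$, we have
\begin{equation}\label{fubini}
\delta(\Phi,\Psi)\,dydz=\big[\delta(\Phi(y))\,dy\big]\big[\delta(\Psi(y,z))\,dz\big],
\end{equation}
as is seen by taking $\Phi$ and $\Psi$ as part of local coordinates.

For $\bs$ near $\bd$, choose $v_j(\bs)$ smoothly so that $v_j(\bd)=v_j$ and the
simplex $\{0,v_1(\bs),\dots,v_k(\bs)\}$ has side lengths $\bs$. If $G$ is
supported where the side lengths of $\{0,y_1,\dots,y_k\}$ are near $\bd$, then
\begin{equation}\label{polar}
\int_{(\R^n)^k}G(y)\,dy
=\int\!\!\int_{O(n)}G(\rho v_1(\bs),\dots,\rho v_k(\bs))\,d\rho\,w(\bs)\,d\bs
\end{equation}
with a positive continuous function $w$. Indeed, the side lengths form a
submersion whose fibers are orbits of $O(n)$, and an invariant measure on an orbit
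is unique up to a constant.

We next recall entropy. If a random variable $X$ has a density $F$ with respect to
a finite measure $\nu$, called the reference measure, we set
$h(X)=-\E\log F(X)$. This belongs to $[-\infty,\log\|\nu\|]$, where $\|\nu\|$ is
the total mass. The conditional entropy $h(X\mid Y)$ is the average of the
entropies of the laws of $X$ given $Y=y$. Here the reference measures $\nu_y$ may
depend on $y$, but their masses are uniformly bounded. By Jensen's inequality,
\begin{equation}\label{gibbs}
h(X)+\E\log G(X)\le\log\int G\,d\nu,\qquad G\ge0,
\end{equation}
whenever the left hand side is defined. With the reference measure
$\nu(dy)\nu_y(dx)$ for the pair, we have the chain rule
$h(X,Y)=h(Y)+h(X\mid Y)$. If $\nu_y$ is the reference measure of $X$ for all $y$,
then $h(X\mid Y)\le h(X)$. In particular, entropy is subadditive for product
reference measures. All these facts also hold conditionally.

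We use two known theorems. The spherical maximal operator is bounded on
$L^s(\R^n)$ for $s>n/(n-1)$, by Stein \cite{Stein} for $n\ge3$ and Bourgain
\cite{Bourgain} for $n=2$. Moreover, if $m\ge1$ and $1/q=1-1/(2m+2)$, then
\begin{equation}\label{det}
\int_{(\R^m)^{m+1}}
\frac{|g(x_0)\cdots g(x_m)|}{|\det(x_1-x_0,\dots,x_m-x_0)|^{1/2}}\,dx_0\cdots dx_m
\le C_m\|g\|_{L^q(\R^m)}^{m+1}.
\end{equation}
This is the case of Lebesgue measure in the main theorem of Gressman
\cite{Gressman}.

\section{Key lemmas}\label{section3}

We begin by rewriting \eqref{det} in terms of entropy.

\begin{lem}\label{lem-det}
Let $m\ge1$, and let $X_0,\dots,X_m$ be independent bounded random vectors in
$\R^m$ with a common Lebesgue density $F$. Then
\[
\E\log|\det(X_1-X_0,\dots,X_m-X_0)|\ge h(X_0)-2\log C_m.
\]
\end{lem}

\begin{proof}
We may assume $h(X_0)>-\infty$. By \eqref{det} with $g=F^{1/q}$,
\[
\E\Big[|\det(X_1-X_0,\dots,X_m-X_0)|^{-1/2}\prod_{s=0}^mF(X_s)^{-1/(2m+2)}\Big]\le C_m.
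\]
Taking the logarithm and using Jensen's inequality, we obtain the claim.
\end{proof}

In the rest of this section, $I=\{0,\dots,k\}$ and $m=n-k$. We use coordinates
$y=(y',y'')\in\R^k\times\R^m$ in which the simplex lies in $\R^k\times\{0\}$.
Let $U_j$ be the open ball with center $v_j$ and radius $\epsilon$, where
$\epsilon>0$ is a small constant depending only on the simplex. Set
$\Phi_{ij}(y,z)=(|y-z|^2-d_{ij}^2)/2$. For $S\subset I$, $j\in I\setminus S$ and
$y_S=(y_a)_{a\in S}\in\prod_{a\in S}U_a$, we define
\begin{align*}
\nu_S(dy_S)&=\prod_{\{a,b\}\subset S}\delta(\Phi_{ab}(y_a,y_b))\prod_{a\in S}\one_{U_a}(y_a)\,dy_a,\\
\sigma_j(dy\mid y_S)&=\one_{U_j}(y)\prod_{a\in S}\delta(\Phi_{aj}(y_a,y))\,dy.
\end{align*}
In the second definition, no condition is imposed on the distances between the
points $y_a$. Since the wedge product of the vectors $y-y_a$ has length
$\approx1$, the measure $\sigma_j(\cdot\mid y_S)$ is comparable to the surface
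measure on a piece of an $(n-|S|)$-dimensional sphere if $S\ne\emptyset$. Its mass
is at most $C$. By \eqref{fubini},
$\nu_{S+j}=\nu_S(dy_S)\sigma_j(dy_j\mid y_S)$.

Let $Y=(Y_0,\dots,Y_k)$ be a random simplex having a bounded density with respect
to $\nu_I$. Then $Y_S$ has a bounded density with respect to $\nu_S$, and so its
entropy $H(S)$ is finite. We set $H(\emptyset)=0$. The law of $Y_j$ given
$Y_S=y_S$ has a density $F_j(\cdot\mid y_S)$ with respect to
$\sigma_j(\cdot\mid y_S)$, and we write
\[
H(j\mid S)=H(S+j)-H(S)=-\E\log F_j(Y_j\mid Y_S).
\]
Note that $H(j\mid S)\le C$. The next lemma is the heart of the paper.

\begin{lem}\label{lem-pair}
Let $J\subset I$, $\ell=k-|J|\ge1$ and $N=n-|J|$. Set
\[
\Sigma_1=\sum_{i\in I\setminus J}H(i\mid J),\qquad
\Sigma_2=\sum_{\substack{i,j\in I\setminus J\\ i\ne j}}H(j\mid J+i).
\]
Then $(N+\ell)\Sigma_2\le\ell(N+\ell-2)\Sigma_1+C$.
\end{lem}

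\begin{proof}
Note that $|I\setminus J|=\ell+1$ and $N=\ell+m$. We use the following
construction twice. Let $c\in I\setminus J$ and
$\tau_1,\dots,\tau_b\in I\setminus(J+c)$, where repetitions are allowed. Given
$Y_{J+c}$, let $Z_1,\dots,Z_b$ be independent, with $Z_s$ having the conditional
law of $Y_{\tau_s}$. Thus $(Y_{J+c},Z_s)$ and $(Y_{J+c},Y_{\tau_s})$ have the same
law. We call $Y_c$ the center and $Z_s$ a leaf of type $\tau_s$.
Given $Y_J=y_J$, the vector $(Y_c,Z)$ has a density with respect to
\[
\lambda(dy\,dz)=\sigma_c(dy\mid y_J)\prod_{s=1}^b\sigma_{\tau_s}(dz_s\mid y_J,y),
\]
and, by the conditional independence,
\begin{equation}\label{star}
h(Y_c,Z\mid Y_J)=H(c\mid J)+\sum_{s=1}^bH(\tau_s\mid J+c).
\end{equation}
On the open set where the vectors $y_a-y$, $a\in J$, and $z_s-y$, $1\le s\le b$,
are linearly independent, two applications of \eqref{fubini} give
\begin{equation}\label{reverse}
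\lambda=\Big[\prod_{s=1}^b\sigma_{\tau_s}(dz_s\mid y_J)\Big]
\Big[\one_{U_c}(y)\prod_{a\in J}\delta(\Phi_{ac}(y_a,y))
\prod_{s=1}^b\delta(\Phi_{\tau_sc}(z_s,y))\,dy\Big].
\end{equation}

\medskip
\noindent
{\it Estimate with $\ell$ leaves}.
Take the center $Y_j$ and one leaf $W_a$ of each type $a\in I\setminus(J+j)$.
Set $W_a=Y_a$ for $a\in J$ and $W=(W_a)_{a\ne j}$. In this case \eqref{reverse}
holds everywhere, and its second factor is $\sigma_j(dy\mid W)$. Let
$\omega_j=h(Y_j\mid W)$, with this reference measure. By \eqref{star}, the chain
rule and subadditivity,
\begin{equation}\label{few}
H(j\mid J)+\sum_{a\notin J+j}H(a\mid J+j)\le\sum_{a\notin J+j}H(a\mid J)+\omega_j.
\end{equation}
In particular, $-\infty<\omega_j\le C$. Summing over $j\in I\setminus J$, we obtain
\begin{equation}\label{first}
\Sigma_2\le(\ell-1)\Sigma_1+\Omega,\qquad \Omega=\sum_{j\in I\setminus J}\omega_j.
\end{equation}
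If $m=0$, then $N=\ell$, and the lemma follows from \eqref{first} and
$\Omega\le C$. From now on, we assume $m\ge1$.

\medskip
\noindent
{\it Estimate with $N$ leaves}.
Fix distinct $i,j\in I\setminus J$. Take the center $Y_i$, one leaf of each type
in $I\setminus(J+i+j)$, and $m+1$ leaves of type $j$. The number of leaves is
$\ell+m=N$. Let $\Delta$ be the determinant of the $n$ vectors $y_a-y$, $a\in J$,
and $z_s-y$, $1\le s\le N$. On $\{\Delta\ne0\}$, the second factor of
\eqref{reverse} consists of point masses of size $1/|\Delta|$. There are at most
two of them, because $n$ spheres with affinely independent centers have at most
two common points. Hence
\[
\int|\Delta|\prod_{s=1}^NF_{\tau_s}(z_s\mid y_J)\,d\lambda\le2.
\]
We apply \eqref{gibbs} to this integrand and average over $y_J$. By \eqref{star},
\begin{equation}\label{many}
H(i\mid J)+\sum_{s=1}^NH(\tau_s\mid J+i)+\E\log|\Delta|
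\le\sum_{s=1}^NH(\tau_s\mid J)+\log2.
\end{equation}

\medskip
\noindent
{\it Estimate for the determinant}.
We claim that
\begin{equation}\label{jacobian}
\E\log|\Delta|\ge\omega_j-C.
\end{equation}
Condition on $Y_{J+i}=y_{J+i}$ and on the leaves whose type is not $j$. This fixes
a point $y_a\in U_a$ for each $a\ne j$. The remaining leaves
$Z^{(0)},\dots,Z^{(m)}$ are independent and have the law of $Y_j$ given
$Y_{J+i}=y_{J+i}$. Define affine functions $\alpha_a,\beta:\R^n\to\R$ and
$\gamma:\R^n\to\R^m$ by
\[
z-y_i=\sum_{a\ne i,j}\alpha_a(z)(y_a-y_i)+\beta(z)(v_j-v_i)+(0,\gamma(z)).
\]
The basis used here differs by $O(\epsilon)$ from the basis formed by $v_a-v_i$,
$a\ne i$, and the last $m$ coordinate vectors. Therefore, on $U_j$, we have
$\beta=1+O(\epsilon)$ and $\gamma=O(\epsilon)$, and the differential of
$\pi=\gamma/\beta$ differs by $O(\epsilon)$ from the projection $z\mapsto z''$.
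Computing $\Delta$ in this basis, we find
\[
|\Delta|\approx
\big|\det\big(\pi(Z^{(1)})-\pi(Z^{(0)}),\dots,\pi(Z^{(m)})-\pi(Z^{(0)})\big)\big|.
\]

Now let $w\in\prod_{a\ne j}U_a$ be arbitrary, and let $z,\widetilde z$ lie on the
$m$-dimensional surface carrying $\sigma_j(\cdot\mid w)$. Then
$(z-\widetilde z)\cdot(z+\widetilde z-2w_a)=0$ for $a\ne j$. Since
$z+\widetilde z-2w_a=2(v_j-v_a)+O(\epsilon)$, this gives
$|z'-\widetilde z'|\lesssim\epsilon|z-\widetilde z|$, and so
$|\pi(z)-\pi(\widetilde z)|\approx|z-\widetilde z|$. Consequently, if $X$ has a
density with respect to $\sigma_j(\cdot\mid w)$, then $\pi(X)$ has a Lebesgue
density and $h(\pi(X))\ge h(X)-C$.

We apply this to the law of $Y_j$ given the vector $W$ of the first step, keeping
the map $\pi$ fixed. Let $\omega_j(y_{J+i})$ be the entropy $h(Y_j\mid W)$
computed under the condition $W_{J+i}=y_{J+i}$. The pairs $(W_{J+i},Y_j)$ and
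$(Y_{J+i},Y_j)$ have the same law, and conditioning on the other components of $W$
does not increase the entropy of $\pi(Y_j)$. Thus $\pi(Z^{(0)})$ has a Lebesgue
density whose entropy is at least $\omega_j(y_{J+i})-C$. By Lemma \ref{lem-det},
the conditional expectation of $\log|\Delta|$ is at least $\omega_j(y_{J+i})-C$.
Since $\E\,\omega_j(Y_{J+i})=\omega_j$, we obtain \eqref{jacobian}.

\medskip
\noindent
{\it Conclusion}.
Insert \eqref{jacobian} into \eqref{many} and sum over the ordered pairs $(i,j)$.
For fixed $i$, as $j$ varies, each type in $I\setminus(J+i)$ occurs
$(\ell-1)+(m+1)=N$ times. Hence
\[
\ell\Sigma_1+N\Sigma_2+\ell\Omega\le N\ell\Sigma_1+C.
\]
Adding $\ell$ times \eqref{first}, we eliminate $\Omega$ and obtain the lemma.
\end{proof}

\begin{lem}\label{lem-entropy}
Let $J\subsetneq I$ and $N=n-|J|\ge1$. Suppose that $\theta_j\ge0$,
$j\in I\setminus J$, satisfy $(N-1)\max_j\theta_j+\sum_j\theta_j\le N$. Then
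\[
H(I)-H(J)\le\sum_{j\in I\setminus J}\theta_jH(j\mid J)+C.
\]
\end{lem}

\begin{proof}
We first prove, by induction on $\ell=k-|J|$, that
\begin{equation}\label{diagonal}
H(I)-H(J)\le\frac N{N+\ell}\sum_{j\in I\setminus J}H(j\mid J)+C.
\end{equation}
This is trivial for $\ell=0$. Let $\ell\ge1$, and freeze one more vertex
$i\notin J$. We have
\[
H(I)-H(J)\le H(i\mid J)+c\sum_{j\notin J+i}H(j\mid J+i)+C,
\]
with $c=1$ if $\ell=1$ by the chain rule, and with $c=(N-1)/(N+\ell-2)$ if
$\ell\ge2$ by the induction hypothesis. In both cases, $c(N+\ell-2)=N-1$.
Averaging over $i$ and using Lemma \ref{lem-pair}, we get
\[
H(I)-H(J)\le\frac{\Sigma_1+c\Sigma_2}{\ell+1}+C
\le\frac1{\ell+1}\Big(1+\frac{\ell(N-1)}{N+\ell}\Big)\Sigma_1+C,
\]
which is \eqref{diagonal}.

For the general case, write $I\setminus J=\{j_0,\dots,j_\ell\}$ with
$\theta_{j_0}\ge\dots\ge\theta_{j_\ell}$, and set $\theta_{j_{\ell+1}}=0$ and
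$I_b=J\cup\{j_0,\dots,j_b\}$. We take $\epsilon$ so small that \eqref{diagonal}
applies to every face of the simplex. Since $H(I)\le H(I_b)+C$, we obtain
\[
H(I)-H(J)\le\frac N{N+b}\sum_{s=0}^bH(j_s\mid J)+C,\qquad 0\le b\le\ell.
\]
We also have $H(I)-H(J)\le C$. The numbers
$c_b=(\theta_{j_b}-\theta_{j_{b+1}})(N+b)/N$ are nonnegative, and their sum is
$((N-1)\theta_{j_0}+\sum_j\theta_j)/N\le1$. The convex combination of these
inequalities with the weights $c_0,\dots,c_\ell$ and $1-\sum_bc_b$ is the desired
one.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{section4}

It suffices to treat bounded nonnegative Borel functions.

\begin{proof}[Proof of the assertion (1)]
By duality, we have to show that
\begin{equation}\label{goal}
\int_{\R^n}\int_{O(n)}\prod_{j=0}^kf_j(x+\rho v_j)\,d\rho dx
\lesssim\prod_{j=0}^k\|f_j\|_{L^{p_j}}.
\end{equation}

\medskip
\noindent
{\it Local estimate}.
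Suppose that $f_j$ vanishes outside $U_j$. By \eqref{fubini} and the uniqueness of
invariant measures, the left hand side of \eqref{goal} is a constant multiple of
$\Lambda=\int\prod_jf_j(y_j)\,d\nu_I$. We may assume $\Lambda>0$. Let $Y$ have the
density $\Lambda^{-1}\prod_jf_j(y_j)$. Then
\[
\log\Lambda=H(I)+\sum_{j=0}^k\E\log f_j(Y_j).
\]
Every term is finite, because every term is bounded above. By the second
inequality in \eqref{cond1}, Lemma \ref{lem-entropy} applies with $J=\emptyset$
and $\theta_j=1/p_j$. Hence
\[
\log\Lambda\le\sum_{j=0}^k\Big(\frac{h(Y_j)}{p_j}+\E\log f_j(Y_j)\Big)+C
\le\sum_{j=0}^k\log\|f_j\|_{L^{p_j}}+C.
\]
In the last step, we used \eqref{gibbs} with $G=f_j^{p_j}$ when $p_j<\infty$; for
$p_j=\infty$ the bound is obvious.

\medskip
\noindent
{\it Global estimate}.
Tile $\R^n$ by congruent cubes of diameter $\epsilon/2$. A tuple of cubes
$(Q_0,\dots,Q_k)$ contributes to \eqref{goal} only if there are $x$ and $\rho$
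with $x+\rho v_j\in Q_j$ for all $j$. In that case, a rigid motion takes each
$Q_j$ into $U_j$, and so the contribution is
$\lesssim\prod_j\|f_j\|_{L^{p_j}(Q_j)}$. Each cube occurs in $O(1)$ such tuples.
Since $\sum_j1/p_j\ge1$, H\"older's inequality for the sum over the tuples gives
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of the assertion (2)]
By translation and dilation, we may assume $x=0$ and $t=1$. Covering $O(n)$ by
finitely many small balls and rotating, we may also assume that $f_j$ vanishes
outside $\{|y-v_j|<\epsilon/2\}$, and that $\Lambda=A_1(f_1,\dots,f_k)(0)>0$. Let
the density of $Y$ be proportional to
$\one_{\{|y_0|<\epsilon/2\}}\prod_{j=1}^kf_j(y_j-y_0)$. The density of
$(Y_1,\dots,Y_k)$ given $Y_0=y_0$ is $(c\Lambda)^{-1}\prod_{j=1}^kf_j(y_j-y_0)$,
where $c>0$ depends only on the simplex. Therefore
\[
\log(c\Lambda)=H(I)-H(\{0\})+\sum_{j=1}^k\E\log f_j(Y_j-Y_0).
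\]
By \eqref{cond2}, Lemma \ref{lem-entropy} applies with $J=\{0\}$ and
$\theta_j=1/q_j$. Moreover, \eqref{gibbs} for the measures
$\sigma_j(\cdot\mid y_0)$ gives
\[
\frac{H(j\mid\{0\})}{q_j}+\E\log f_j(Y_j-Y_0)
\le\log\big\|f_j(|v_j|\,\cdot)\big\|_{L^{q_j}(S^{n-1})}+C.
\]
Summing over $j$, we obtain \eqref{pointwise}.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{section5}

\begin{proof}[Proof of the assertion (1)]
By the assumption, there is $s>n/(n-1)$ such that $q_j=p_j/s$ satisfy
\eqref{cond2}. This condition forces $q_j\ge1$. We take the supremum over $t$ in
\eqref{pointwise} and use H\"older's inequality. It remains to apply the spherical
maximal theorem on $L^s$ to $|f_j|^{q_j}$ for each $j$ with $p_j<\infty$.
\end{proof}

For the assertion (2), we assume $n\ge k^3+k^2$ and set
\[
\eta=\frac1{n-k^3},\qquad \frac1r=1-(k-1)\eta.
\]
Take $\phi\in C_0^\infty((-\epsilon,\epsilon))$ with $\int\phi=1$ and
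$\int s^a\phi(s)\,ds=0$ for $1\le a\le n$. Set $\psi_1=\phi$ and
$\psi_R(s)=R\phi(Rs)-(R/2)\phi(Rs/2)$ for $R=2,4,8,\dots$. An edge is a pair
$e=\{i,j\}\subset I$, and we call it a base edge if $0\notin e$. For a family
$\bR=(R_e)$ of dyadic numbers $R_e\ge1$, we define
\begin{align*}
&K_t^{\bR}(y_0,\dots,y_k)=t^{-kn}\prod_{e=\{i,j\}}\psi_{R_e}\big(|y_i-y_j|/t-d_{ij}\big),\\
&T_t^{\bR}(f_1,\dots,f_k)(x)=\int K_t^{\bR}(x,y_1,\dots,y_k)\prod_{j=1}^kf_j(y_j)\,dy_1\cdots dy_k,
\end{align*}
and we write $M=\max_eR_e$ and $P=\prod_eR_e$. For a cube $Q$, let $Q^*$ be its
concentric dilate by a large constant.

\begin{lem}\label{lem-local}
For every cube $Q$ of side length $1$,
\[
\Big\|\sup_{1\le t\le2}|T_t^{\bR}(f_1,\dots,f_k)|\Big\|_{L^r(Q)}
\lesssim M^{-k\eta}\prod_{j=1}^k\|f_j\|_{L^r(Q^*)}.
\]
\end{lem}

\begin{proof}
We may assume that all $f_j$ are supported in $Q^*$. Denote the supremum by $T_*$.
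Choose an edge $e_*$ with $R_{e_*}=M$. If $e_*$ is a base edge, let $e'=e_*$. If
$e_*=\{0,i\}$, let $e'$ be a base edge containing $i$. Let $\mathcal E$ be the set
of base edges with $e'$ replaced by $e_*$, and set $B=\prod_{e\in\mathcal E}R_e$.
Then $|\mathcal E|=k(k-1)/2$, each vertex $j\ge1$ belongs to at most $k-1$ edges
of $\mathcal E$, and
\begin{equation}\label{MBP}
M\le B,\qquad P\le BM^k\le B^{k+1}.
\end{equation}

\medskip
\noindent
{\it Estimates with all inputs frozen}.
We have
\begin{equation}\label{L1}
\|T_*\|_{L^\infty}\lesssim P\prod_{j=1}^k\|f_j\|_{L^1},\qquad
\|T_*\|_{L^1}\lesssim B\prod_{j=1}^k\|f_j\|_{L^1}.
\end{equation}
The first estimate is clear. For the second one, we use
$\sup_t|K_t^{\bR}|\le\int_1^2(|K_t^{\bR}|+|\partial_tK_t^{\bR}|)\,dt$. The
integrand is $O(MP)$, and it vanishes unless
$\big||y_i-y_j|/t-d_{ij}\big|\le2\epsilon/R_{\{i,j\}}$ for all edges. Fix
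$y_1,\dots,y_k$. The edge $e'$ confines $t$ to an interval of length
$O(1/R_{e'})$. For each $t$, the point $y_0$ is confined to a set of measure
$O(\prod_j1/R_{\{0,j\}})$, because the vectors $y_0-y_j$ are uniformly linearly
independent. Hence $\int\sup_t|K_t^{\bR}|\,dy_0\lesssim B$.

\medskip
\noindent
{\it Estimates with two free vertices}.
We claim that, for $e\in\mathcal E$,
\begin{equation}\label{L2}
\|T_*\|_{L^1(Q)}\lesssim PR_e^{-n/2}
\prod_{j\in e,\,j\ge1}\|f_j\|_{L^2}\prod_{j\notin e,\,j\ge1}\|f_j\|_{L^1}.
\end{equation}
For $t\in[1,2]$, convolution with $\psi_R(|\cdot|/t-d_{ij})$ has norm
$O(R^{-(n-1)/2})$ on $L^2$. Indeed, if $\varsigma$ is the surface measure on
$S^{n-1}$, its multiplier is
\[
t^n\int\psi_R(s-d_{ij})\widehat\varsigma(ts\xi)s^{n-1}\,ds,
\]
and the $a$-th derivative of $\widehat\varsigma(ts\xi)s^{n-1}$ in $s$ is
$O((1+|\xi|)^{a-(n-1)/2})$. We use $a=0$ if $|\xi|\ge R$ or $R=1$. Otherwise, we
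use the vanishing moments of $\psi_R$ and Taylor's formula with $a=n$. In the same
way, the $t$-derivative of this convolution has norm $O(R^{1-(n-1)/2})$.

Now freeze all vertices outside $e$. Every factor of $K_t^{\bR}$ except the one
belonging to $e$ then depends on at most one free vertex, and we bound its effect
on $L^2$ by its supremum. If $e$ is a base edge, the Cauchy-Schwarz inequality
gives the constant $PR_e^{-(n+1)/2}$ for each $x$ and $t$, which proves
\eqref{L2}. If $e=\{0,i\}$, then $R_e=M$. By Minkowski's inequality, we get the
constants $PM^{-(n+1)/2}$ for $\|T_t^{\bR}\|_{L^2}$ and $PM^{-(n-1)/2}$ for
$\|\partial_tT_t^{\bR}\|_{L^2}$. Thus \eqref{L2} follows from
\[
\|T_*\|_{L^2}^2\lesssim\int_1^2\|T_t^{\bR}\|_{L^2}
\big(\|T_t^{\bR}\|_{L^2}+\|\partial_tT_t^{\bR}\|_{L^2}\big)\,dt.
\]

\medskip
\noindent
{\it Interpolation}.
Linearize the supremum and apply the multilinear Riesz-Thorin theorem. We give the
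weight $2\eta$ to each of the estimates \eqref{L2}, and the weight $(k-1)\eta$ to
the first estimate in \eqref{L1}. These weights add up to $\theta=(k^2-1)\eta<1$,
and the second estimate in \eqref{L1} gets the weight $1-\theta$. The resulting
target space is $L^r(Q)$, and the exponent of each input is at most $r$. By
\eqref{MBP}, the constant is bounded by a multiple of
\[
B^{1-\theta}P^\theta B^{-n\eta}\le B^{1+k\theta-n\eta}=B^{-k\eta}\le M^{-k\eta}.
\]
H\"older's inequality on $Q^*$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the assertion (2)]
We shall show that, for a large constant $C_0$,
\begin{equation}\label{weak}
|\{A_*(f_1,\dots,f_k)>C_0\}|\lesssim\|G\|_{L^1},\qquad
G=\sum_{j=1}^k|f_j^\sharp|^r,\quad f_j^\sharp=f_j\one_{\{|f_j|>1\}}.
\end{equation}
For dyadic $L$, set $A_t^L=\sum_{M\le L}T_t^{\bR}$. This is the operator in which
every $\psi_{R_e}$ is replaced by $L\phi(L\,\cdot)$. By \eqref{polar}, its kernel
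has uniformly bounded $L^1$-norm, and $A_t^L\to w(\bd)A_t$ pointwise on continuous
functions. By Fatou's lemma, it is enough to prove \eqref{weak} for
$A_*^L=\sup_t|A_t^L|$, uniformly in $L$.

Let $\{Q\}$ be the maximal dyadic cubes on which the mean of $G$ exceeds $1$. Set
\[
b_j=\sum_Q\Big(f_j^\sharp-\frac1{|Q|}\int_Qf_j^\sharp\Big)\one_Q,\qquad g_j=f_j-b_j.
\]
Then $\|g_j\|_{L^\infty}\lesssim1$ and $\|b_j\|_{L^r}^r\lesssim\|G\|_{L^1}$. Let
$V$ be the set where the Hardy-Littlewood maximal function of $G$ exceeds a small
constant. It contains a large dilate of each $Q$, and $|V|\lesssim\|G\|_{L^1}$.
We have $A_*^L(g_1,\dots,g_k)\lesssim1$. Hence, by a telescoping sum and
Chebyshev's inequality, it suffices to prove
\begin{equation}\label{bad}
\|A_*^L(g_1,\dots,g_{i-1},b_i,f_{i+1},\dots,f_k)\|_{L^r(\R^n\setminus V)}
\lesssim\|b_i\|_{L^r}.
\end{equation}

Let $b_{i,s}$ be the part of $b_i$ coming from the cubes of side length $2^s$. If
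$x\notin V$ and $2^s\le t\le2^{s+1}$, only $b_{i,s-a}$ with $a\ge0$ contribute.
Let $D\not\subset V$ be a dyadic cube of side length $2^s$. The means of $|f_j|^r$
and $|g_j|^r$ over $D^*$ are $O(1)$. Rescaling to $s=0$, we see that
\[
\Big\|\sup_{2^s\le t\le2^{s+1}}|T_t^{\bR}(g_1,\dots,b_{i,s-a},\dots,f_k)|\Big\|_{L^r(D)}
\lesssim\min\{M^{-k\eta},M^{k^2}2^{-a}\}\|b_{i,s-a}\|_{L^r(D^*)}.
\]
Here the first bound is Lemma \ref{lem-local}. The second one follows from the
cancellation of $b_i$ on each cube and from
$|\nabla K_t^{\bR}|\lesssim MP\le M^{k^2}$, $1\le t\le2$. There are
$O((\log2M)^{k^2})$ families $\bR$ with a given $M$. Thus the sum of the minima
over $\bR$ is $O(2^{-\kappa a})$ for some $\kappa>0$. Consequently, the left hand
side of \eqref{bad} is bounded by a multiple of
\[
\sum_{a\ge0}2^{-\kappa a}\Big(\sum_{s\in\Z}\|b_{i,s-a}\|_{L^r}^r\Big)^{1/r}
\approx\|b_i\|_{L^r}.
\]
This proves \eqref{weak}.

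The assumption of the theorem means that $p_j>r$ for all $j$. We may assume
$p<\infty$ and $\|f_j\|_{L^{p_j}}=1$. Applying \eqref{weak} to the functions
$u^{-p/p_j}f_j$, $u>0$, we obtain
\[
\|A_*(f_1,\dots,f_k)\|_{L^p}^p
\lesssim\sum_{p_j<\infty}\int_0^\infty u^{p-1-rp/p_j}
\int_{\{|f_j|>u^{p/p_j}\}}|f_j|^r\,dxdu\lesssim1.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{section6}

The operators are positive, and the characteristic functions below are majorized
by Schwartz functions of comparable norms. We may therefore test the estimates on
them. In this section, $\delta>0$ is a small number.

\begin{proof}[Proof of the assertion (1)]
We use the equivalent form \eqref{goal}. Taking all $f_j$ to be the characteristic
function of a large ball, we get $\sum_j1/p_j\ge1$. Next, fix $i$ and take
\[
f_i=\one_{\{|y|\le\delta\}},\qquad
f_j=\one_{\{||y|-d_{ij}|\le\delta\}},\quad j\ne i.
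\]
If $|x+\rho v_i|\le\delta$, then all factors in \eqref{goal} equal $1$. Hence
$\delta^n\lesssim\delta^{n/p_i+\sum_{j\ne i}1/p_j}$, and \eqref{cond1} follows as
$\delta\to0$.
\end{proof}

\begin{proof}[Proof of the assertion (2)]
Take $x=0$, $t=1$ and $1\le i\le k$, and set $u_j=v_j/|v_j|$. On $S^{n-1}$, let
$f_i(|v_i|\,\cdot)$ be the characteristic function of the cap
$\{|u-u_i|\le\delta\}$. For $j\ne i$, let $f_j(|v_j|\,\cdot)$ be that of the band
$\{|u\cdot u_i-u_j\cdot u_i|\le\delta\}$, whose measure is $\approx\delta$. If
$|\rho u_i-u_i|\le\delta$, then $f_j(\rho v_j)=1$ for all $j$. Hence
$\delta^{n-1}\lesssim\delta^{(n-1)/q_i+\sum_{j\ne i}1/q_j}$, which gives
\eqref{cond2}.
\end{proof}

\begin{proof}[Proof of the assertion (3)]
We may assume that all sides have length $1$. Write
$\R^n=(\R^2)^k\times\R^{n-2k}$, and let $\Gamma_j\subset\R^{2k}$ be the circle of
radius $1/\sqrt2$ about the origin in the $j$-th plane. Set
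\[
E_j=\{(y',y'')\in\R^{2k}\times\R^{n-2k}:
\operatorname{dist}(y',\Gamma_j)\le\delta,\ |y''|\le\delta^{1/2}\}.
\]
Then $|E_j|\approx\delta^{(n+2k-2)/2}$. Moreover, $|y_i-y_j|=1+O(\delta)$ for all
$y_i\in E_i$ and $y_j\in E_j$ with $i\ne j$.

Let $x_j$ be the component of $x$ in the $j$-th plane. Fix a closed ball $X$ in
the nonempty open set where $\big||x|^2-1/2\big|<\sqrt2|x_j|$ for all $j$. For
$x\in X$, the function $|x-y|^2=|x|^2+1/2-2x_j\cdot y$ on $\Gamma_j\times\{0\}$
takes values on both sides of $1$, at a distance from $1$ that is bounded below.
For small $\delta$, the same is true on every orbit in $E_j$ of the rotations of
the $j$-th plane. Since $|x-y|$ is Lipschitz along these orbits,
\[
\big|\{y\in E_j:\big||x-y|-1\big|\le\delta\}\big|\gtrsim\delta|E_j|,\qquad x\in X.
\]
If each $y_j$ belongs to the set on the left, then all $k(k+1)/2$ sides of
$\{x,y_1,\dots,y_k\}$ have length $1+O(\delta)$. Let $f_j$ be the characteristic
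function of the $C\delta$-neighborhood of $E_j$, with $C$ large. From
\eqref{polar} and $|v_j(\bs)-v_j|\lesssim|\bs-\bd|$, we obtain
\[
\delta^k\prod_{j=1}^k|E_j|\lesssim\delta^{k(k+1)/2}A_1(f_1,\dots,f_k)(x),
\qquad x\in X.
\]
Since $\|f_j\|_{L^{p_j}}\approx|E_j|^{1/p_j}$, the estimate \eqref{maximal}
implies $\prod_j|E_j|^{1/p_j'}\lesssim\delta^{k(k-1)/2}$. Letting $\delta\to0$, we
conclude that $(n+2k-2)\sum_j1/p_j'\ge k(k-1)$.
\end{proof}

\end{document}
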